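\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\dG}{\mathrm d\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Absence of pinned occupation numbers\\ for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

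\begin{abstract}
We consider the one-particle density matrix of a bound state of $N\ge2$
electrons in the field of fixed nuclei. We prove that all its eigenvalues are
strictly smaller than one and, more generally, that they saturate no
generalized Pauli constraint with finitely many terms and a non-zero bound.
This holds for all nuclear charges and positions and for every eigenfunction.
The underlying fact is that, given any finite set of orbitals, all $N$
electrons are found outside its span with positive probability. As in the work
of Frank, Meng, Nam and Siedentop on M\"uller minimizers, the spectral
information comes from the electron--electron cusp. The new ingredient is an
asymptotic formula at configurations where every electron takes part in a
collision, together with a proof that its leading term never vanishes.
\end{abstract}

\section{Introduction and main result}

The natural occupation numbers of a many-electron wave function \cite{Lowdin}
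are the eigenvalues of its one-particle density matrix. The Pauli principle
confines them to $[0,1]$. This paper is about the question whether a bound
state of an atom or a molecule can reach this bound.

Let $N\ge2$ and $q\ge1$, and put $\fh=L^2(\R^3:\C^q)$ and
$\cH_N=\bigwedge^N\fh$. For nuclei with charges $Z_1,\dots,Z_K>0$ at
$\mathbf R_1,\dots,\mathbf R_K\in\R^3$, the Hamiltonian in atomic units is
\begin{equation}\label{eq:H}
 H=\sum_{j=1}^N\Big(-\frac12\Delta_j-V(x_j)\Big)+\sum_{i<j}\frac1{|x_i-x_j|},
 \qquad V(x)=\sum_{k=1}^K\frac{Z_k}{|x-\mathbf R_k|}.
\end{equation}
For a bounded operator $A$ on $\fh$ we write $\dG(A)=A_1+\dots+A_N$. The
one-particle density matrix $\gamma_\Theta$ of $\Theta\in\cH_N$ is defined by
$\tr(A\gamma_\Theta)=\langle\Theta,\dG(A)\Theta\rangle$, and
$\lambda_1(\Theta)\ge\lambda_2(\Theta)\ge\dots\ge0$ are its eigenvalues,
repeated according to multiplicity. If $\|\Theta\|=1$, then
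$\lambda_1(\Theta)\le1$. An occupation number equal to one is called
\emph{pinned}. In that case $\Theta=\varphi\wedge\Xi$ with an orbital
$\varphi$ and an $(N-1)$-electron function $\Xi$, so that a frozen core
approximation is exact.

Pinning matters in density-matrix-functional theory \cite{Gilbert}, where the
stationarity condition for an occupation number is an equation inside $(0,1)$
but only an inequality at an endpoint. Approximate theories do produce it. All
non-zero occupation numbers are pinned in Hartree--Fock theory, and Frank,
Lieb, Seiringer and Siedentop \cite{FLSS} showed that M\"uller minimizers have
pinned occupation numbers when $N$ and the nuclear charge are large.

The question has a wider form. The occupation numbers of pure states obey
further linear inequalities, the \emph{generalized Pauli constraints}, which
were discovered by Borland and Dennis \cite{BD} and described in general by
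Altunbulak and Klyachko \cite{AK}. An example for $N=3$, valid in every
dimension, is $\lambda_1+\lambda_2+\lambda_4+\lambda_7\le2$. On the basis of
numerical data for beryllium, Klyachko \cite{Klyachko} proposed that atomic
states can satisfy such constraints with equality. Later work on harmonic
models \cite{SGC} and on small atoms \cite{BGS,SAK} found very small but
non-zero deficits, and so supports the opposite view. We know of no theorem
that decides between the two for general bound states with $N\ge3$, even for
the constraint $\lambda_1\le1$.

What is known for eigenfunctions of \eqref{eq:H} concerns the small occupation
numbers. Friesecke \cite{Friesecke} proved that infinitely many of them are
non-zero; see also \cite{Lewin}. This excludes pinning if $N=2$, since
$\varphi\wedge\Xi$ is then a Slater determinant. Sobolev \cite{Sobolev}
computed the limit of $k^{8/3}\lambda_k$, and Fournais and Sobolev \cite{FS}
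have also treated totally antisymmetric functions. Results of this kind do not
exclude pinning for $N\ge3$, because the tail may come entirely from $\Xi$.
Indeed, Frank, Meng, Nam and Siedentop \cite{FMNS} obtained the decay
$k^{-8/3}$ for a class of M\"uller minimizers, in a theory where pinning
occurs.

Our main result answers the question for the Schr\"odinger equation.

\begin{theorem}[Absence of pinning]\label{th:main}
Let $N\ge2$ and let $\Psi\in\cH_N$ be a normalized eigenfunction of $H$. Then
\begin{equation}\label{eq:pauli}
 \lambda_1(\Psi)<1 .
\end{equation}
More generally, let $a_1,\dots,a_m\in\R$ and $a_0>0$ be such that
$\sum_{j=1}^m a_j\lambda_j(\Theta)\le a_0$ for all normalized
$\Theta\in\cH_N$. Then
\begin{equation}\label{eq:gpc}
 \sum_{j=1}^m a_j\lambda_j(\Psi)<a_0 .
\end{equation}
\end{theorem}

The eigenvalue may be excited, degenerate or embedded in the continuum, and no
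genericity is assumed. The case $a_0=0$ has to be left out, since
$\lambda_2-\lambda_1\le0$ is an equality for every spin singlet. There is also
no uniform gap in \eqref{eq:pauli}: for the ground state of a two-electron ion
with $q=2$, one has $\lambda_1\to1$ as $Z\to\infty$. We do not treat
inequalities with infinitely many terms, nor the separate question whether an
occupation number can be zero, for which see \cite{GvL}.

Theorem \ref{th:main} rests on two results about the wave function itself,
which we now describe.

\subsection*{Excitations out of a finite set of orbitals}

If an orbital is pinned, at least one electron always occupies it. We show
that no finite set of orbitals has this property.

\begin{theorem}[Excitations of full order]\label{th:full}
Let $N\ge2$ and let $\Psi\in\cH_N$ be an eigenfunction of $H$. Then for every
orthogonal projection $\Pi$ of finite rank on $\fh$,
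\[
 (1-\Pi)^{\otimes N}\Psi\neq0 .
\]
\end{theorem}

Equivalently, $\Psi$ is not a finite sum $\sum_i\varphi_i\wedge\Xi_i$, however
the $(N-1)$-electron functions $\Xi_i$ are chosen. Thus a configuration
interaction expansion that omits the $N$-fold excitations is never exact, even
with an arbitrary finite reference space and a complete set of virtual
orbitals. Friesecke's theorem is the weaker statement that
$(1-\Pi)\otimes1\otimes\dots\otimes1$ does not annihilate $\Psi$.

The link to Theorem \ref{th:main} is the following consequence.

\begin{corollary}[One-body observables]\label{co:obs}
Let $\Psi$ be as in Theorem \ref{th:full} and let $A$ be a bounded
self-adjoint operator on $\fh$. If $\dG(A)\Psi=c\Psi$, then
\[
 N\min\sigma_{\rm ess}(A)\le c\le N\max\sigma_{\rm ess}(A).
\]
In particular, $c=0$ if $A$ is compact.
\end{corollary}

\subsection*{Simultaneous cusps}

Our starting point is the idea of \cite{FMNS}, which in turn builds on
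\cite{Sobolev}. There, a Jastrow factor is used to isolate a term proportional
to $|x-y|$ in a two-body kernel. This term governs the behavior at high
frequencies, and hence the spectrum of the density matrix.

A single cusp cannot prove Theorem \ref{th:full}. It sends two electrons to
high momenta, while a third may stay in the range of $\Pi$. We therefore let
\emph{every} electron take part in a collision. Divide $\{1,\dots,N\}$ into
\emph{clusters}
\[
 \{1,2\},\ \{3,4\},\ \dots,
\]
all of which are pairs, except that the last one is the triple
$D=\{N-2,N-1,N\}$ when $N$ is odd. Fix $z=(z_1,\dots,z_N)\in\R^{3N}$ such that
no $z_j$ is the position of a nucleus, and such that $z_i=z_j$ exactly when $i$
and $j$ lie in the same cluster. We test the wave function near $z$ with
elements of
\[
 \cS_0=\{f\in\cS(\R^3):\ \hat f\in C_c^\infty(\R^3\setminus\{0\})\},
\]
and we write $(g,w)=\int gw$ for the bilinear pairing.

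\begin{theorem}[Cusp asymptotics]\label{th:cusp}
Let $0\ne\psi\in H^2(\R^{3N})$ solve $H\psi=E\psi$, with no symmetry assumed,
and let $\kappa=\lceil N/2\rceil$. There are an integer $d\ge0$ and a tempered
distribution $u$ such that, for all $f_1,\dots,f_N\in\cS_0$,
\begin{equation}\label{eq:cusp}
 \lim_{\eps\to0}\eps^{-d-\kappa}\int_{\R^{3N}}\psi(z+\eps x)
 \prod_{j=1}^Nf_j(x_j)\,dx=(f_1\otimes\dots\otimes f_N,u).
\end{equation}
The limit has the following two properties.
\begin{enumerate}
\item[\rm(i)] It is zero if, for some cluster $C$, one has
$\sum_{j\in C}p_j\ne0$ for all choices of $p_j\in\supp\hat f_j$.
\item[\rm(ii)] It is non-zero for some $f_1,\dots,f_N\in\cS_0$.
\end{enumerate}
\end{theorem}

Here $d$ is the order to which $\psi$ vanishes at $z$, and $\kappa$ is the
smallest number of pair interactions that can involve all electrons. If $N=2$
and $\psi(z)\ne0$, then $u=\frac12\psi(z)|x_1-x_2|$ is Kato's cusp
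\cite{Kato}. In general we have no control over $d$, and antisymmetry forces
$d>0$ as soon as two colliding electrons have the same spin. The main point is
therefore that (ii) holds whatever the leading polynomial of $\psi$ may be.

The local structure of $\psi$ has been studied in depth, in particular to low
order at arbitrary collisions \cite{HHS,FHHS05} and to all orders at a single
pair collision \cite{FHHS09}. We need a term that lies $\kappa$ orders above
the leading one, at a multiple collision, but we do not need the terms in
between. We reach it by moving the Schr\"odinger equation onto the test
function until every electron has interacted. This is similar in spirit to the
connected expansions of Weinberg and van Winter \cite{Weinberg,vanWinter}.

Section \ref{sec:local} identifies $d$, and Section \ref{sec:cusp} contains
the proof of Theorem \ref{th:cusp}. In Section \ref{sec:full} we deduce
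Theorem \ref{th:full}, using an argument of Sawin and Tao on the slice rank of
tensors \cite{ST}. Corollary \ref{co:obs} and Theorem \ref{th:main} are proved
in Section \ref{sec:main}.

\section{The leading polynomial at a collision}\label{sec:local}

In this section and the next, $\psi$ and $z$ are as in Theorem \ref{th:cusp}.
The following lemma is essentially known; see \cite{HHS}. We include the
argument in the form needed here.

\begin{lemma}\label{le:poly}
There is a non-zero homogeneous harmonic polynomial $P$ on $\R^{3N}$, of some
degree $d\ge0$, such that $\psi_\eps(x):=\eps^{-d}\psi(z+\eps x)$ satisfies
\begin{equation}\label{eq:blowup}
 \lim_{\eps\to0}\psi_\eps(x)=P(x),\qquad |\psi_\eps(x)|\lesssim|x|^d
 \qquad\text{for all }x\in\R^{3N},
\end{equation}
with a constant independent of $\eps$.
\end{lemma}

\begin{proof}
We use three classical facts.
\begin{enumerate}
\item[(a)] The function $\psi$ is bounded and continuous \cite{Kato}.
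\item[(b)] If $v\in H^2_{\rm loc}$ satisfies $|\Delta v|\lesssim|v|+|\nabla v|$
in a ball and vanishes to infinite order at its center, then $v=0$ in the ball
\cite{Aronszajn}, \cite[Section 17.2]{Hormander}.
\item[(c)] Let $\beta>0$ be a non-integer. If $v$ is $C^1$ near the origin and
$|\Delta v(y)|\lesssim|y|^\beta$, then $v(y)=h(y)+O(|y|^{\beta+2})$ with a
harmonic polynomial $h$ of degree less than $\beta+2$ \cite[Lemma 3.1]{CF}.
\end{enumerate}
Let $F(x)=\frac12\sum_{i<j}|x_i-x_j|$. Since
$\Delta F=2\sum_{i<j}|x_i-x_j|^{-1}$, removing the Jastrow factor $e^F$ gives
\[
 \Big(\Delta+2\nabla F\cdot\nabla+|\nabla F|^2+2E+2\sum_jV(x_j)\Big)
 (e^{-F}\psi)=0 .
\]
The coefficients are bounded near $z$. Hence $v(y)=(e^{-F}\psi)(z+y)$ belongs
to $W^{2,s}$ near the origin for every $s<\infty$, and therefore to
$C^{1,1/2}$. Moreover $|\Delta v|\lesssim|v|+|\nabla v|$, and the rescaled
interior estimate gives
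$\sup_{B_\rho}|\nabla v|\lesssim\rho^{-1}\sup_{B_{2\rho}}|v|$ for small $\rho$.

We construct homogeneous harmonic polynomials $h_n$ of degree $n$ such that
\begin{equation}\label{eq:hn}
 v(y)=h_n(y)+O(|y|^{n+1/2})\qquad\text{as long as }h_0=\dots=h_{n-1}=0 .
\end{equation}
For $n=0$ and $n=1$ this is Taylor's formula. Suppose that $n\ge1$ and that
$h_0=\dots=h_n=0$. Then $v=O(|y|^{n+1/2})$, so that $\Delta v=O(|y|^{n-1/2})$.
By (c), $v=h+O(|y|^{n+3/2})$ with $h$ harmonic of degree at most $n+1$. The
bound on $v$ forces $h$ to be homogeneous of degree $n+1$, and we put
$h_{n+1}=h$.

If all $h_n$ were zero, then $\psi$ would vanish on an open set by (b). This
is impossible: $\psi$ is real analytic away from the singularities of the
potential, and these form a finite union of affine subspaces of codimension
three, whose complement is connected. Let $d$ be the first index with
$h_d\ne0$ and put $P=e^{F(z)}h_d$. Then $\psi(z+y)=P(y)+o(|y|^d)$ as $y\to0$.
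Together with (a) this yields $|\psi(z+y)|\lesssim|y|^d$ for all $y$, and
\eqref{eq:blowup} follows.
\end{proof}

\section{Proof of Theorem \ref{th:cusp}: Cusp asymptotics}\label{sec:cusp}

A \emph{link} is a two-element subset $e=\{i,j\}$ of a cluster, and we write
$r_e=|x_i-x_j|$. We call $J\subset\{1,\dots,N\}$ \emph{admissible} if it meets
each pair cluster in zero or two elements, and the triple, if there is one, in
zero, one or three elements. The set $J$ will record the electrons that have
not yet interacted. Put
\[
 \kappa(J)=\sum_{C}\big\lceil|J\cap C|/2\big\rceil ,
\]
where the sum runs over the clusters. Then $\kappa(\{1,\dots,N\})=\kappa$. If
$J$ is admissible and $e$ is a link, then $J\setminus e$ is admissible and
\begin{equation}\label{eq:kappa}
 \kappa(J\setminus e)=\kappa(J)-1\qquad\text{whenever }e\cap J\neq\emptyset .
\end{equation}

We construct $u$ in Subsection \ref{ss:T}, prove \eqref{eq:cusp} and (i) in
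Subsection \ref{ss:limit}, and prove (ii) in Subsection \ref{ss:nonzero}.

\subsection{Construction of the limit}\label{ss:T}

Let $\cW$ denote the space of functions $w$, in any number of variables, such
that $\langle x\rangle^{-m}w\in L^2$ for some $m$. For every $w\in\cW$ the
equation $\Delta v=w$ has a solution $v\in\cW$. To see this, split $\hat w$
with a smooth cut-off equal to one near the origin. On the outer part,
division by $|p|^2$ is a Fourier multiplier with bounded derivatives, which
preserves $\cW$. The inner part can be divided by $|p|^2$ within the compactly
supported distributions, and these are Fourier transforms of polynomially
bounded functions.

For each cluster $C$ and each set $I=J\cap C$ with $J$ admissible, we now
define a linear map $T_I$ from the polynomials in $(x_j)_{j\in C}$ to $\cW$.
We let $T_\emptyset$ be the identity, and we require that
\begin{equation}\label{eq:comm}
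 \Delta T_IQ=T_I\Delta Q
 +2\sum_{e\subset C,\ e\cap I\ne\emptyset}r_e^{-1}\,T_{I\setminus e}Q
\end{equation}
in the sense of distributions.

\emph{Links.} Let $e=\{i,j\}$ and $y=x_i-x_j$. We regard $x_i+x_j$ and all
other variables as parameters. The polynomials in $y$ have a basis of the form
$|y|^{2n}Y(y)$, with $Y$ a homogeneous harmonic polynomial of some degree
$\ell$. Put
\[
 T_e\big(|y|^{2n}Y\big)=c_{n,\ell}\,|y|^{2n+1}Y ,
\]
where $c_{-1,\ell}=0$ and
\[
 (2n+1)(2n+2\ell+2)\,c_{n,\ell}=1+2n(2n+2\ell+1)\,c_{n-1,\ell},\qquad n\ge0.
\]
We have $\Delta_y(|y|^mY)=m(m+2\ell+1)|y|^{m-2}Y$ and
$\Delta_i+\Delta_j=2\Delta_y+2\Delta_{x_i+x_j}$. Therefore
\begin{equation}\label{eq:Te}
 \Delta T_eQ=T_e\Delta Q+2r_e^{-1}Q .
\end{equation}
For a pair cluster $C=e$ this is \eqref{eq:comm}. The numbers
$c_{0,\ell}=1/(2\ell+2)$ are the usual cusp coefficients \cite{PBB}. All
$c_{n,\ell}$ are positive, so that
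\begin{equation}\label{eq:inj}
 T_eQ=r_e\,b\ \text{ with a polynomial }b,
 \qquad\text{and }\ b\ne0\ \text{ if }\ Q\ne0 .
\end{equation}

\emph{The triple.} For $j\in D$ put $T_{\{j\}}=\sum_{e\ni j}T_e$. Then
\eqref{eq:comm} for $I=\{j\}$ follows from \eqref{eq:Te}. For $I=D$, the
requirement reads
\begin{equation}\label{eq:TD}
 \Delta T_DQ=T_D\Delta Q
 +2\sum_{\substack{e,e'\subset D\\ e\ne e'}}r_e^{-1}\,T_{e'}Q ,
\end{equation}
where the sum is over ordered pairs of links. This sum lies in $\cW$. We
define $T_D$ on monomials by induction on the degree, choosing each time a
solution of \eqref{eq:TD} in $\cW$, and extend by linearity.

The polynomial $P$ of Lemma \ref{le:poly} belongs to the tensor product of the
polynomial spaces of the clusters. For admissible $J$ we can thus define
\begin{equation}\label{eq:uJ}
 u_J=\Big(\bigotimes_CT_{J\cap C}\Big)P\in\cW,
 \qquad u=u_{\{1,\dots,N\}} .
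\end{equation}
Summing \eqref{eq:comm} over the clusters and using $\Delta P=0$, we obtain
\begin{equation}\label{eq:DuJ}
 u_\emptyset=P,\qquad
 \Delta u_J=2\sum_{e\cap J\ne\emptyset}r_e^{-1}u_{J\setminus e}\in\cW .
\end{equation}

\subsection{Convergence}\label{ss:limit}

We say that $g$ \emph{decays rapidly} if $\langle x\rangle^mg\in L^2(\R^{3N})$
for all $m$. For admissible $J$, let $\cT_J$ be the space of rapidly decaying
$g$ such that, for some $\delta>0$,
\[
 \supp\hat g\subset\{p:\ |p_j|\ge\delta\ \text{ for all }j\in J\}.
\]
Products of $N$ functions in $\cS_0$ belong to $\cT_{\{1,\dots,N\}}$.

Let $J\ne\emptyset$ and $g\in\cT_J$, and define $h=\Delta^{-1}g$ by
$\hat h=-|p|^{-2}\hat g$. Since $\hat g$ vanishes near the origin, $h$ and its
derivatives up to second order decay rapidly. This has three consequences.
First, $Qh\in\cT_J$ for every polynomial $Q$. Second,
\begin{equation}\label{eq:map}
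 r_e^{-1}h\in\cT_{J\setminus e}\qquad\text{for every link }e .
\end{equation}
Indeed, the decay follows from Hardy's inequality, and multiplication by
$r_e^{-1}$ does not affect the condition on $p_j$ for $j\notin e$. Third,
approximating $h$ by functions in $C_c^\infty$ in weighted $H^2$ norms, we find
\begin{equation}\label{eq:green}
 (g,w)=(h,\Delta w)\qquad\text{whenever }w,\Delta w\in\cW .
\end{equation}
In particular, \eqref{eq:DuJ} gives
\begin{equation}\label{eq:recu}
 (g,u_J)=2\sum_{e\cap J\ne\emptyset}(r_e^{-1}h,u_{J\setminus e}) .
\end{equation}

\begin{lemma}\label{le:limit}
For every admissible $J$ and every $g\in\cT_J$,
\[
 \lim_{\eps\to0}\eps^{-\kappa(J)}(g,\psi_\eps)=(g,u_J).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A recursion.} The rescaled Schr\"odinger equation is
\[
 \Delta\psi_\eps=2\eps\sum_er_e^{-1}\psi_\eps+2\eps^2U(\eps x)\psi_\eps ,
\]
where the sum runs over all links and
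\[
 U(y)=-E-\sum_jV(z_j+y_j)
 +\sum_{\substack{i<j\\ z_i\ne z_j}}\frac1{|z_i-z_j+y_i-y_j|}.
\]
The function $U$ is smooth near the origin. Hence $U=\sum_{n<N}U_n+R$, where
$U_n$ is a homogeneous polynomial of degree $n$ and
\[
 |R(y)|\lesssim|y|^N\big(1+|U(y)|\big)\qquad\text{for almost all }y\in\R^{3N}.
\]
Up to the constant $E$, the function $U(\eps x)$ is $\eps^{-1}$ times a linear
combination, with fixed coefficients, of terms $|x_j-a|^{-1}$ and
$|x_i-x_j-a|^{-1}$ with $a\in\R^3$. Their $L^2$ norms on unit balls are bounded
uniformly in $a$. Therefore
$\int\langle x\rangle^{-3N-1}|U(\eps x)|^2dx\lesssim\eps^{-2}$ for $\eps\le1$.
By \eqref{eq:blowup} and the Cauchy--Schwarz inequality, every rapidly decaying
$h$ then satisfies
\[
 \eps^2\big|(h,R(\eps\,\cdot)\psi_\eps)\big|=O(\eps^{N+1}).
\]
Now let $J\ne\emptyset$, $g\in\cT_J$ and $h=\Delta^{-1}g$. Applying
\eqref{eq:green} with $w=\psi_\eps$, we arrive at
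\begin{equation}\label{eq:recpsi}
 (g,\psi_\eps)=2\eps\sum_e(r_e^{-1}h,\psi_\eps)
 +2\sum_{n<N}\eps^{n+2}(U_nh,\psi_\eps)+O(\eps^{N+1}).
\end{equation}

\emph{Step 2. An upper bound.} We claim that for each $k\ge0$,
\begin{equation}\label{eq:apriori}
 (g,\psi_\eps)=O\big(\eps^{\min\{k,\kappa(J)\}}\big)
 \qquad\text{for all admissible }J\text{ and all }g\in\cT_J .
\end{equation}
For $k=0$, and also for $J=\emptyset$, this follows from \eqref{eq:blowup}.
Assume it for some $k$, and let $J\ne\emptyset$. By \eqref{eq:map} and
$\kappa(J\setminus e)\ge\kappa(J)-1$, the first sum in \eqref{eq:recpsi},
including its prefactor, is $O(\eps^{1+\min\{k,\kappa(J)-1\}})$. The second is
$O(\eps^{2+\min\{k,\kappa(J)\}})$. Since $\kappa(J)\le N$, we obtain
\eqref{eq:apriori} for $k+1$. Taking $k=N$ shows that
$(g,\psi_\eps)=O(\eps^{\kappa(J)})$.

\emph{Step 3. The limit.} We argue by induction on $\kappa(J)$. For
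$J=\emptyset$ the assertion follows from \eqref{eq:blowup} by dominated
convergence. Let $J\neq\emptyset$. By Step 2, the terms in \eqref{eq:recpsi}
that contain $U_n$, or a link with $e\cap J=\emptyset$, are
$O(\eps^{\kappa(J)+1})$. To the remaining links we apply \eqref{eq:kappa} and
the induction hypothesis. This gives
\[
 \lim_{\eps\to0}\eps^{-\kappa(J)}(g,\psi_\eps)
 =2\sum_{e\cap J\ne\emptyset}(r_e^{-1}h,u_{J\setminus e}),
\]
which equals $(g,u_J)$ by \eqref{eq:recu}.
\end{proof}

The case $J=\{1,\dots,N\}$ of the lemma is \eqref{eq:cusp}.

To prove (i), fix a cluster $C$ and consider the condition
\begin{equation}\label{eq:momentum}
 \supp\hat g\subset\Big\{p:\ \Big|\sum_{j\in C}p_j\Big|\ge\delta\Big\}
 \qquad\text{for some }\delta>0 .
\end{equation}
It is preserved by $\Delta^{-1}$. It is also preserved by multiplication with
$r_e^{-1}$, because every $r_e$ is invariant under a common translation of the
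electrons in $C$. Finally, it implies $(g,P)=0$, since $\hat g$ vanishes near
the origin. By \eqref{eq:recu} and induction on $\kappa(J)$, we conclude that
$(g,u_J)=0$ for all $g\in\cT_J$ that satisfy \eqref{eq:momentum}. This proves
(i), because the supports of the $\hat f_j$ are compact.

\subsection{The limit does not vanish}\label{ss:nonzero}

Let us call a tempered distribution $w$ on $\R^{3n}$ \emph{negligible} if
$(f_1\otimes\dots\otimes f_n,w)=0$ for all $f_1,\dots,f_n\in\cS_0$.
Derivatives of negligible distributions are negligible. We have to show that
$u$ is not negligible. In the next lemma, $e$ and $e'$ are two-element subsets
of $\{1,\dots,n\}$.

\begin{lemma}\label{le:alg}
Let either $n=2$ and $w=b/r_{\{1,2\}}$, or $n=3$ and
\[
 w=\sum_{\{e,e'\},\ e\ne e'}\frac{b_{\{e,e'\}}}{r_e\,r_{e'}} ,
\]
where the numerators are polynomials on $\R^{3n}$. If $w$ is negligible, then
all numerators are zero.
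\end{lemma}

\begin{proof}
Tensor products span a dense subspace of
$C_c^\infty((\R^3\setminus\{0\})^n)$. Hence $\hat w$ is supported in
$\bigcup_j\{p_j=0\}$. Being tempered, $\hat w$ has finite order, so it is
annihilated by every smooth function that vanishes to sufficiently high order
on this set. Thus there is an $m$ such that
\begin{equation}\label{eq:killed}
 \partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}w=0
 \qquad\text{whenever }|\alpha_1|=\dots=|\alpha_n|=m .
\end{equation}
We use this identity pointwise, on the set where the $x_j$ are distinct.

Let $\cR$ be the ring generated by the polynomials and the functions
$r_e^{-2}$. Let $\rho$ stand for $r_{\{1,2\}}^{-1}$ if $n=2$, and for any of
the three functions $(r_er_{e'})^{-1}$ if $n=3$. Each space $\rho\cR$ is
closed under differentiation. The $r_e^2$ are pairwise non-proportional
irreducible polynomials, being quadratic forms of rank three. Hence the
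square-free products of the $r_e$ are linearly independent over the rational
functions, and for $n=3$ the sum of the three spaces $\rho\cR$ is direct. It
follows that each term of $w$ satisfies \eqref{eq:killed} separately.

Suppose now that $v\in\rho\cR$ and that, for some $j$, $\partial_j^\alpha v=0$
for all $|\alpha|=m$. Fix distinct values of the other variables. Then $v$ is a
polynomial in $x_j$. On the other hand, $\rho$ is not a rational function of
$x_j$, because $\rho^{-2}$ contains an irreducible factor $|x_j-x_i|^2$ exactly
once. Therefore $v=0$. Applying this to $j=1,\dots,n$ in turn removes all
derivatives from \eqref{eq:killed}, and shows that each term of $w$ is zero.
\end{proof}

\begin{lemma}\label{le:sep}
Let $Q\ne0$ be a polynomial in the variables of a cluster $C$.
\begin{enumerate}
\item[\rm(a)] If $C$ is a pair, then $T_CQ$ is not negligible.
\item[\rm(b)] If $C=D$ is the triple and $Q$ is harmonic, then $T_DQ$ is not
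negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:inj}, for each link $e\subset C$ we can write
$T_eQ=\beta_e/r_e$ with a polynomial $\beta_e\ne0$. Part (a) is now the case
$n=2$ of Lemma \ref{le:alg}.

For (b), suppose that $T_DQ$ is negligible. By \eqref{eq:TD} and $\Delta Q=0$,
so is
\[
 \frac12\Delta T_DQ=\sum_{\{e,e'\},\ e\neq e'}
 \frac{\beta_e+\beta_{e'}}{r_e\,r_{e'}} .
\]
Lemma \ref{le:alg} gives $\beta_e+\beta_{e'}=0$ for any two of the three
links. These three equations force all $\beta_e$ to be zero, a contradiction.
\end{proof}

We can now prove (ii). Suppose that $u$ is negligible. For a cluster $C$ and
$f_j\in\cS_0$, consider the linear functional
\[
 L_C(Q)=\Big(\bigotimes_{j\in C}f_j,\,T_CQ\Big)
\]
on the polynomials of degree at most $d$ in the variables of $C$. By
\eqref{eq:uJ}, we have $(\bigotimes_CL_C)(P)=0$ for every choice of the $f_j$.
If $C$ is a pair, the functionals $L_C$ separate points by Lemma
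\ref{le:sep}(a), and so they span the dual of this finite-dimensional space.
By multilinearity, we may therefore replace $L_C$ by an arbitrary linear
functional for each pair $C$.

If $N$ is even, this gives $P=0$, which is false. If $N$ is odd, write
$P=\sum_\alpha y^\alpha P_\alpha$, where $y$ collects the variables outside
$D$ and the $P_\alpha$ are polynomials in the variables of $D$. (For $N=3$ the
sum has the single term $P$.) We find that every $T_DP_\alpha$ is negligible.
Choose $\alpha$ with $P_\alpha\ne0$ and $|\alpha|$ maximal. The coefficient of
$y^\alpha$ in $\Delta P=0$ is $\Delta P_\alpha$, so $P_\alpha$ is harmonic.
This contradicts Lemma \ref{le:sep}(b), and Theorem \ref{th:cusp} is proved.
\qed

\section{Proof of Theorem \ref{th:full}: Excitations of full order}
\label{sec:full}

Assume that $(1-\Pi)^{\otimes N}\Psi=0$, where the range of $\Pi$ has the
orthonormal basis $\varphi_1,\dots,\varphi_M$. No regularity of the
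$\varphi_i$ is assumed. Choose spins $\sigma_1,\dots,\sigma_N$ such that the
corresponding component $\psi$ of $\Psi$ is not zero. Since $H$ does not act on
spin, Theorem \ref{th:cusp} applies to $\psi$. Our assumption implies that, for
$F_1,\dots,F_N\in L^2(\R^3)$,
\begin{equation}\label{eq:slice}
 (F_1\otimes\dots\otimes F_N,\psi)=0\qquad\text{if }\
 \int_{\R^3}F_j(x)\varphi_i(x,\sigma_j)\,dx=0\ \text{ for all }i,j .
\end{equation}
These are $M$ linear conditions on each $F_j$. We put $n=NM+1$ and derive a
contradiction in three steps.

\medskip

\emph{Step 1. Choice of test functions.} By Theorem \ref{th:cusp}(ii), the map
$\hat g\mapsto(g,u)$ is a non-zero distribution on $(\R^3\setminus\{0\})^N$.
Let $p=(p_1,\dots,p_N)$ be a point of its support. We choose
$t_1,\dots,t_n>0$ such that, for every cluster $C$,
\begin{equation}\label{eq:generic}
 \sum_{j\in C}t_{a_j}p_j\ne0\qquad\text{whenever the labels }
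 a_j\in\{1,\dots,n\},\ j\in C,\text{ are not all equal.}
\end{equation}
This is possible. A cluster has two or three elements, so in a non-constant
labeling some label occurs exactly once. As all $p_j$ are non-zero, the sum in
\eqref{eq:generic} is then a non-zero linear function of $(t_1,\dots,t_n)$, and
we only have to avoid finitely many proper subspaces.

Let $\delta>0$ be so small that $\delta<\min_j|p_j|$ and that
\eqref{eq:generic} remains true when each $p_j$ is moved by at most $\delta$.
Since $p$ lies in the support and tensor products span a dense set of test
functions, there are $f_j\in\cS_0$ with $\supp\hat f_j\subset B_\delta(p_j)$ and
\[
 B_*:=(f_1\otimes\dots\otimes f_N,u)\ne0 .
\]

\emph{Step 2. A finite tensor.} Put $f_j^\eps(x)=\eps^{-3}f_j((x-z_j)/\eps)$
and
\[
 B_\eps(a_1,\dots,a_N)=\eps^{-d-\kappa}
 \Big(\bigotimes_{j=1}^Nf_j^{\eps/t_{a_j}},\psi\Big),
 \qquad a_j\in\{1,\dots,n\}.
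\]
We apply Theorem \ref{th:cusp} to the functions $t_{a_j}^3f_j(t_{a_j}\cdot)$,
whose Fourier transforms are supported in $t_{a_j}B_\delta(p_j)$. It shows that
$B_\eps$ converges to a tensor $B$ as $\eps\to0$. By (i) and the choice of
$\delta$,
\begin{equation}\label{eq:B0}
 B(a_1,\dots,a_N)=0\qquad\text{unless }j\mapsto a_j
 \text{ is constant on every cluster.}
\end{equation}
Using \eqref{eq:cusp} with $\eps/t_a$ in place of $\eps$, we also get
\begin{equation}\label{eq:B1}
 B(a,\dots,a)=t_a^{-d-\kappa}B_*\ne0\qquad\text{for }a=1,\dots,n.
\end{equation}

We regard $B_\eps$ and $B$ as multilinear forms on $(\C^n)^N$. Applying
\eqref{eq:slice} to $F_j=\sum_av_j(a)f_j^{\eps/t_a}$, we find subspaces
$W_j^\eps\subset\C^n$ of dimension $n-M$ such that $B_\eps$ vanishes on
$W_1^\eps\times\dots\times W_N^\eps$. The Grassmannian is compact. Passing to a
sequence $\eps\to0$, we obtain subspaces $W_j$ of dimension $n-M$ with
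\begin{equation}\label{eq:BW}
 B=0\qquad\text{on }W_1\times\dots\times W_N .
\end{equation}

\emph{Step 3. Comparison of supports.} The following argument is taken from
\cite{ST}. By Gaussian elimination, each of the sets
\[
 \{\min\supp v:\ 0\ne v\in W_j\},\qquad\{\max\supp v:\ 0\ne v\in W_j\}
\]
has exactly $n-M$ elements. Let $S_j$ be the first set if $j$ is the smallest
element of its cluster, and the second set otherwise. Since $n>NM$, there is a
label $a\in S_1\cap\dots\cap S_N$. We may thus choose $v_j\in W_j$ with
$v_j(a)=1$, supported in $\{a,\dots,n\}$ if $j$ is the smallest element of its
cluster, and in $\{1,\dots,a\}$ otherwise.

If a labeling is constant on clusters and $\prod_jv_j(a_j)\ne0$, then its value
on each cluster is both $\ge a$ and $\le a$. Hence \eqref{eq:B0} and
\eqref{eq:B1} give
\[
 B(v_1,\dots,v_N)=B(a,\dots,a)\ne0 .
\]
This contradicts \eqref{eq:BW} and proves Theorem \ref{th:full}. \qed

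\section{Proof of Theorem \ref{th:main}: Absence of pinning}\label{sec:main}

\subsection{One-body observables}

We first prove Corollary \ref{co:obs}. Let $s>\max\sigma_{\rm ess}(A)$. The
spectral projection $\Pi$ of $A$ for the interval $(s,\infty)$ has finite rank
and commutes with $A$. By Theorem \ref{th:full}, the vector
$(1-\Pi)^{\otimes N}\Psi$ is non-zero, and so it is an eigenvector of $\dG(A)$
with eigenvalue $c$. On the range of $(1-\Pi)^{\otimes N}$ we have
$\dG(A)\le Ns$. Hence $c\le Ns$, which proves the upper bound. The lower bound
follows by considering $-A$. \qed

\subsection{Conclusion}

\emph{Step 1. The Pauli bound.} Suppose that $\gamma_\Psi\varphi=\varphi$ with
$\|\varphi\|=1$, and let $A=|\varphi\rangle\langle\varphi|$. On $\cH_N$ the
operator $\dG(A)$ is an orthogonal projection, and its expectation in $\Psi$ is
one. Thus $\dG(A)\Psi=\Psi$, contrary to Corollary \ref{co:obs}. This proves
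\eqref{eq:pauli}.

\medskip

\emph{Step 2. Generalized constraints.} Suppose that
$\sum_{j\le m}a_j\lambda_j(\Psi)=a_0$. We show that $\dG(A)\Psi=a_0\Psi$ for a
self-adjoint operator $A$ of finite rank. This is a version of Klyachko's
selection rule \cite{Klyachko}; see \cite{MSGLS} for degenerate occupation
numbers in finite dimension. We give a direct proof that allows for
degeneracies.

By Theorem \ref{th:full}, $\gamma_\Psi$ has infinite rank, so
$\lambda_m(\Psi)>0$. Let $\mathfrak A$ be the set of all operators
$\sum_{j\le m}a_j|\varphi_j\rangle\langle\varphi_j|$ with orthonormal
$\varphi_j$ satisfying $\gamma_\Psi\varphi_j=\lambda_j(\Psi)\varphi_j$. All
these operators act in one finite-dimensional subspace of $\fh$, and
$\mathfrak A$ is compact. Hence
\[
 \mathcal K=\{(\dG(A)-a_0)\Psi:\ A\in\operatorname{conv}\mathfrak A\}
 \subset\cH_N
\]
is compact and convex. Let $\eta$ be its element of smallest norm. Then
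\begin{equation}\label{eq:minnorm}
 \operatorname{Re}\langle\eta,\zeta\rangle\ge\|\eta\|^2
 \qquad\text{for all }\zeta\in\mathcal K .
\end{equation}

For real $t$ we have $\gamma_{\Psi+t\eta}=\gamma_\Psi+t\gamma'+t^2\gamma_\eta$,
where $\tr(A\gamma')=2\operatorname{Re}\langle\eta,\dG(A)\Psi\rangle$ for
self-adjoint $A$. In each eigenspace of $\gamma_\Psi$ with positive eigenvalue,
choose an orthonormal basis that diagonalizes the compression of $\gamma'$,
with the diagonal entries in decreasing order. For the resulting eigenvectors
$\varphi_j$, first-order perturbation theory gives
\[
 \lambda_j(\Psi+t\eta)=\lambda_j(\Psi)
 +t\langle\varphi_j,\gamma'\varphi_j\rangle+o(t)
 \qquad\text{as }t\downarrow0,\quad j\le m .
\]
Let $A\in\mathfrak A$ be the operator built from these $\varphi_j$. The assumed
inequality is homogeneous, that is,
$\sum_ja_j\lambda_j(\Theta)\le a_0\|\Theta\|^2$ for all $\Theta\in\cH_N$.
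Therefore
\[
 0\ge\sum_{j=1}^ma_j\lambda_j(\Psi+t\eta)-a_0\|\Psi+t\eta\|^2
 =2t\operatorname{Re}\langle\eta,(\dG(A)-a_0)\Psi\rangle+o(t).
\]
Comparing with \eqref{eq:minnorm}, we find $\eta=0$. Thus $0\in\mathcal K$,
which means that $\dG(A')\Psi=a_0\Psi$ for some
$A'\in\operatorname{conv}\mathfrak A$. Since $A'$ is self-adjoint and has
finite rank, Corollary \ref{co:obs} gives $a_0=0$, against our assumption. This
proves \eqref{eq:gpc} and with it Theorem \ref{th:main}. \qed

\begin{thebibliography}{99}\small

\bibitem{AK} M. Altunbulak and A. Klyachko, The Pauli principle revisited,
\emph{Comm. Math. Phys.} 282 (2008), 287--322.

\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions
of elliptic partial differential equations or inequalities of second order,
\emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{BGS} C. L. Benavides-Riveros, J. M. Gracia-Bond\'{\i}a and
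M. Springborg, Quasipinning and entanglement in the lithium isoelectronic
series, \emph{Phys. Rev. A} 88 (2013), 022508.

\bibitem{BD} R. E. Borland and K. Dennis, The conditions on the one-matrix for
three-body fermion wavefunctions with one-rank equal to six, \emph{J. Phys. B}
5 (1972), 7--15.

\bibitem{CF} L. A. Caffarelli and A. Friedman, Partial regularity of the
zero-set of solutions of linear and superlinear elliptic equations,
\emph{J. Differential Equations} 60 (1985), 420--433.

\bibitem{FHHS05} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and
T. \O stergaard S\o rensen, Sharp regularity results for Coulombic
many-electron wave functions, \emph{Comm. Math. Phys.} 255 (2005), 183--227.

\bibitem{FHHS09} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and
T. \O stergaard S\o rensen, Analytic structure of many-body Coulombic wave
functions, \emph{Comm. Math. Phys.} 289 (2009), 291--310.

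\bibitem{FS} S. Fournais and A. V. Sobolev, Eigenvalue asymptotics for the
one-particle density matrix and one-particle kinetic energy density operator,
arXiv:2608.09570 (2026).

\bibitem{FLSS} R. L. Frank, E. H. Lieb, R. Seiringer and H. Siedentop,
M\"uller's exchange-correlation energy in density-matrix-functional theory,
\emph{Phys. Rev. A} 76 (2007), 052517.

\bibitem{FMNS} R. L. Frank, L. Meng, P. T. Nam and H. Siedentop, Eigenvalue
asymptotics of M\"uller minimizers for atoms and molecules, arXiv:2604.18386
(2026).

\bibitem{Friesecke} G. Friesecke, On the infinitude of non-zero eigenvalues of
the single-electron density matrix for atoms and molecules, \emph{Proc. R. Soc.
Lond. A} 459 (2003), 47--52.

\bibitem{GvL} K. J. H. Giesbertz and R. van Leeuwen, Natural occupation
numbers: When do they vanish?, \emph{J. Chem. Phys.} 139 (2013), 104109.

\bibitem{Gilbert} T. L. Gilbert, Hohenberg--Kohn theorem for nonlocal external
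potentials, \emph{Phys. Rev. B} 12 (1975), 2111--2120.

\bibitem{HHS} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and H. Stremnitzer,
Local properties of Coulombic wave functions, \emph{Comm. Math. Phys.} 163
(1994), 185--215.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{Kato} T. Kato, On the eigenfunctions of many-particle systems in
quantum mechanics, \emph{Comm. Pure Appl. Math.} 10 (1957), 151--177.

\bibitem{Klyachko} A. Klyachko, The Pauli exclusion principle and beyond,
arXiv:0904.2009 (2009).

\bibitem{Lewin} M. Lewin, Solutions of the multiconfiguration equations in
quantum chemistry, \emph{Arch. Ration. Mech. Anal.} 171 (2004), 83--114.

\bibitem{Lowdin} P.-O. L\"owdin, Quantum theory of many-particle systems. I,
\emph{Phys. Rev.} 97 (1955), 1474--1489.

\bibitem{MSGLS} T. Maci\k{a}\.zek, A. Sawicki, D. Gross, A. Lopes and
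C. Schilling, Implications of pinned occupation numbers for natural orbital
expansions. II, \emph{New J. Phys.} 22 (2020), 023002.

\bibitem{PBB} R. T. Pack and W. Byers Brown, Cusp conditions for molecular
wavefunctions, \emph{J. Chem. Phys.} 45 (1966), 556--559.

\bibitem{ST} W. Sawin and T. Tao, Notes on the ``slice rank'' of tensors, on
T. Tao's blog \emph{What's new} (2016).

\bibitem{SAK} C. Schilling, M. Altunbulak, S. Knecht, A. Lopes,
J. D. Whitfield, M. Christandl, D. Gross and M. Reiher, Generalized Pauli
constraints in small atoms, \emph{Phys. Rev. A} 97 (2018), 052503.

\bibitem{SGC} C. Schilling, D. Gross and M. Christandl, Pinning of fermionic
occupation numbers, \emph{Phys. Rev. Lett.} 110 (2013), 040404.

\bibitem{Sobolev} A. V. Sobolev, Eigenvalue asymptotics for the one-particle
density matrix, \emph{Duke Math. J.} 171 (2022), 3481--3513.

\bibitem{vanWinter} C. van Winter, Theory of finite systems of particles I. The
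Green function, \emph{Mat.-Fys. Skr. Danske Vid. Selsk.} 2 (1964), no. 8.

\bibitem{Weinberg} S. Weinberg, Systematic solution of multiparticle scattering
problems, \emph{Phys. Rev.} 133 (1964), B232--B256.

\end{thebibliography}

\end{document}
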